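\documentclass[10pt,a4paper,oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{hyperref}
\usepackage[a4paper, total={5.75in, 9in}]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\del}[1]{\frac{\partial}{\partial #1}}

\begin{document}
\title[Quotient Foliations and Exponential Sums]{Special Quotient Foliations and Chazy's Equations through Exponential Sums}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{32M25, 34M55, 14E07}
\keywords{Holomorphic foliation, Chazy equations, Exponential sum}

\begin{abstract}
Guillot and Mendes proved that the foliations induced on a weighted projective plane by the reduced Chazy IV, V and VI equations are birationally equivalent to the three special quotient foliations of Brunella and Santos. We give a short proof, which treats the three cases together and can be checked by hand. It uses solutions given by exponential sums whose non-zero exponents form a regular polygon, and it deduces birationality from the linear independence of exponentials. The degree-two plane models of the foliations follow. We also give a short algebraic determination of their groups of birational automorphisms.
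\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and results}

Consider a singular holomorphic foliation on a smooth complex projective surface. An invariant rational curve $C$ with one node and positive self-intersection is called a \emph{link} if the foliation has a reduced non-degenerate singularity at the node and is regular at the other points of~$C$. Brunella \cite{BrMinimal,BGF} and Santos \cite{Santos} showed that, up to birational equivalence, only three foliations carry a link. Each is the quotient of a linear foliation by a cyclic group (see Section~\ref{sec:quotients}):
\begin{itemize}
\item \emph{Brunella's very special foliation} $\mathcal F_3$, with a group of order three and $C^2=3$;
\item \emph{Santos's foliation} $\mathcal F_4$, with a group of order four and $C^2=2$;
\item \emph{Santos's foliation} $\mathcal F_6$, with a group of order six and $C^2=1$.
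\end{itemize}

Guillot and Mendes \cite{GM} related these foliations to the \emph{reduced Chazy IV, V and VI equations} \cite[p.~336]{Chazy}, which are the cases $a=3$, $2$ and $1$ of
\begin{equation}\label{eq:chazy}
x'''=a\,xx''+(6-a)(x')^2-a\,x^2x'.
\end{equation}
Throughout the article, $(n,a)$ is one of the pairs $(3,3)$, $(4,2)$, $(6,1)$. If $x(t)$ solves (\ref{eq:chazy}), so does $\lambda x(\lambda t)$ for every $\lambda\in\CC^*$. The curves $t\mapsto[x(t):x'(t):x''(t)]$ therefore define a foliation $\mathcal G_n$ on the weighted projective plane $\PP(1,2,3)$. Our purpose is to give a simple proof of the central result of \cite{GM}, which is Theorem~4 there.

\begin{theorem}[Guillot--Mendes]\label{thm:main}
The foliations $\mathcal G_3$, $\mathcal G_4$ and $\mathcal G_6$ of the reduced Chazy IV, V and VI equations are birationally equivalent to $\mathcal F_3$, $\mathcal F_4$ and $\mathcal F_6$, respectively.
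\end{theorem}

The proof in \cite{GM} builds on Guillot's earlier study \cite{Guillot}, and takes the equations one at a time. For each of them it uses a polynomial first integral, and an explicit rational map to a level surface of this integral. That the map carries a linear vector field to the Chazy one is a calculation which is not written out; those of \cite{Guillot} were made with a computer algebra system. Birationality comes from explicit inverses for Chazy IV and~V. For Chazy VI it comes from an intersection count, in which $48$ of the $54$ intersections of two plane curves are located at indeterminacy points with the help of Puiseux expansions. Level surfaces of first integrals are also the basis of the later work \cite{GMMP} on Lins Neto's foliations.

Our proof needs no first integral, no inverse map and no intersection count. To each point $p$ of the torus $(\CC^*)^2$ we attach a sum of exponentials $\tau_p$ whose non-zero exponents are the $n$-th roots of unity. The factorization of one binary quartic shows that $-\tau_p'/\tau_p$ solves~(\ref{eq:chazy}). The solutions attached to $p$ and $q$ start at the same point of $\PP(1,2,3)$ exactly when $\tau_q(t)$ is proportional to $\tau_p(\lambda t)$ for some~$\lambda$. Comparing exponents gives $\lambda^n=1$, and this identifies $\PP(1,2,3)$ birationally with the cyclic quotient of the torus.

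We claim no novelty for the solutions themselves. The substitution $x=-\tau'/\tau$ and the integration of these equations by exponentials go back to Chazy \cite[p.~343]{Chazy}; see also \cite[Sections 6.4--6.6]{Cosgrove}. Evaluating a quadratic differential expression on pairs of exponentials is the basic device of Hirota's method \cite{Hirota}. Up to monomial factors and rescalings of the coordinates, the functions $p\mapsto\tau_p(0)$ are the denominators of the parametrizations in \cite{Guillot,GM}. What we add is the observation that birationality, equivariance and the correspondence of leaves can all be read from the sums~$\tau_p$.

As in \cite[Theorems 1--3]{GM}, plane models follow. The one for $\mathcal F_3$ is due to Pereira \cite{Pereira}, in other linear coordinates.

\begin{theorem}[Pereira, Guillot--Mendes]\label{thm:plane}
The foliation $\mathcal F_n$ is birationally equivalent to the degree-two foliation $\mathcal H_n$ on $\PP^2$ defined by the form
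\begin{multline}\label{eq:plane}
\bigl(axy^2-axyz+xz^2-(6-a)y^3+y^2z\bigr)\,\dd x\\
+x\bigl((6-a)y^2-3yz-axy+axz\bigr)\,\dd y+x(2y^2-xz)\,\dd z.
\end{multline}
The link corresponds to the invariant nodal cubic
\[\Gamma_n:\quad x(z^2-ayz+ay^2)-(4-a)y^3=0.\]
The line $x=0$ is invariant, and inflectional for $\Gamma_n$. The curve $B_n=0$ is also invariant, where
\begin{itemize}
\item $B_3=x-3y+z$ gives a second inflectional line of $\Gamma_3$;
\item $B_4=x^2-4xy+2xz-y^2$ gives a smooth conic;
\item $B_6=x^3-6x^2y+6x^2z-15xy^2+6xyz-3xz^2+8y^3$ gives a nodal cubic.
\end{itemize}
No degree-two foliation other than $\mathcal H_4$ leaves invariant $\Gamma_4$ and $xB_4=0$, and none other than $\mathcal H_6$ leaves invariant $\Gamma_6$ and $B_6=0$.
\end{theorem}

The birational symmetries of $\mathcal F_n$ are determined in \cite[Theorem~5]{GM} by an analytic argument, involving leaf spaces, elliptic orbifolds and covering tubes. We obtain them by extracting an $n$-th root and computing residues.

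\begin{theorem}[Guillot--Mendes]\label{thm:aut}
The group of birational automorphisms of $\mathcal F_n$ is isomorphic to the symmetric group $S_3$ for $n=3$, has order two for $n=4$, and is trivial for $n=6$.
\end{theorem}

The principle behind this last proof is a standard one: two closed forms defining the same foliation differ by a first integral. For the study of rational maps preserving foliations that are given by closed forms on a finite cover, see \cite{CF}, \cite{FP} and \cite[Section~8]{LPRT}. Recovering the cyclic cover from a power of a logarithmic form is an idea of Brunella's, also used by Santos \cite{BGF,Santos}.

Sections~\ref{sec:background} and~\ref{sec:quotients} collect standard facts and the definitions of the foliations. Theorem~\ref{thm:main} is proved in Sections~\ref{sec:sums} and~\ref{sec:equiv}, and Theorem~\ref{thm:plane} in Section~\ref{sec:plane}. Section~\ref{sec:aut}, which does not depend on Section~\ref{sec:chazy}, contains the proof of Theorem~\ref{thm:aut}. We use no result from \cite{Guillot} or \cite{GM}, nor the classification of links.

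\section{Background material}\label{sec:background}

\subsection{Two standard facts}\label{sec:facts}
The functions $\ee^{\lambda t}$, $\lambda\in\CC$, are linearly independent. A finite sum $\sum c_\lambda\ee^{\lambda t}$ with non-zero coefficients thus determines its \emph{exponents} $\lambda$ and its coefficients~$c_\lambda$. For functions of $t$, we write $f\sim g$ when $f$ is a non-zero constant multiple of~$g$.

An injective morphism between irreducible complex varieties of the same dimension is birational. Indeed, it is dominant because its fibers are finite, and its degree is the number of points in a general fiber.

\subsection{The weighted projective plane}
The plane $\PP(1,2,3)$ is the set of classes $[x:y:z]$ of points of $\CC^3\setminus\{0\}$ under the action $\lambda\cdot(x,y,z)=(\lambda x,\lambda^2y,\lambda^3z)$ of~$\CC^*$. Its open subset $x\neq0$ is a copy of $\CC^2$, with coordinates $y/x^2$ and $z/x^3$.

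\section{The three quotient foliations}\label{sec:quotients}

We recall the definitions, with the conventions of \cite[Section~3]{GM}, in the coordinates $(X,Y)$ of the torus $U=(\CC^*)^2$. Let $\omega$ be a primitive cubic root of unity. The following table defines a non-real number $\kappa$, a primitive $n$-th root of unity $\zeta$, and a group automorphism $T$ of $U$ of order~$n$:
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|c|c|c}
n&a&\kappa&\zeta&T(X,Y)&\text{compactification of }U\\ \hline
3&3&-\omega&\omega&(1/Y,\,X/Y)&\PP^2\\
4&2&-\ii&-\ii&(Y,\,1/X)&\PP^1\times\PP^1\\
6&1&-\omega&-\omega&(Y,\,Y/X)&\mathrm{Bl}_3(\PP^2)
\end{array}
\]
Here $\mathrm{Bl}_3(\PP^2)$ is the plane blown up at the three coordinate points. For $n=3$, $T$ is the permutation $(X:Y:Z)\mapsto(Z:X:Y)$ in the chart $Z=1$. For $n=6$, it is the composition of this permutation with the Cremona involution $Q(X,Y)=(1/X,1/Y)$. In all cases,
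\begin{equation}\label{eq:trace}
\zeta+\zeta^{-1}=2-a.
\end{equation}

Let $\mathcal E_n$ be the foliation defined by the closed form
\[\eta=\frac{\dd Y}{Y}-\kappa\frac{\dd X}{X}.\]
Its leaves in $U$ are the orbits of the flow $\varphi_s(X,Y)=(\ee^{s}X,\ee^{\kappa s}Y)$. Since $T^*\eta=\zeta^{-1}\eta$, it is preserved by~$T$. The map $T$ extends to an automorphism of the compactification, and $\mathcal F_n$ is, by definition, the foliation induced by $\mathcal E_n$ on the minimal desingularization $M_n$ of the quotient. The complement of $U$ is an invariant cycle of $n$ rational curves, cyclically permuted by~$T$; each of them is mapped onto the link. For birational purposes, $M_n$ can be replaced by~$U/T$.

\section{The Chazy equations and the quotient foliations}\label{sec:chazy}

\subsection{Solutions from exponential sums}\label{sec:sums}
For $p=(X,Y)\in U$, let
\[
\tau_p(t)=\begin{cases}
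\ee^{t}+Y\ee^{\zeta t}+X\ee^{\zeta^2t}&(n=3),\\[3pt]
\ee^{t}+\ii X\ee^{\zeta t}-XY\ee^{\zeta^2t}-\ii Y\ee^{\zeta^3t}&(n=4),\\[3pt]
X\ee^{t}+Y\ee^{\zeta t}+\frac YX\ee^{\zeta^2t}+\frac1X\ee^{\zeta^3t}+\frac1Y\ee^{\zeta^4t}+\frac XY\ee^{\zeta^5t}-6&(n=6).
\end{cases}
\]
For $k\in\ZZ/n\ZZ$, denote by $c_k=c_k(p)$ the coefficient of $\ee^{\zeta^kt}$. It never vanishes on~$U$.

\begin{proposition}\label{prop:solution}
The function $x_p=-\tau_p'/\tau_p$ is a solution of \eqref{eq:chazy}.
\end{proposition}

\begin{proof}
If $\tau'=-x\tau$, successive differentiations give
\[
\frac{\tau''}{\tau}=x^2-x',\qquad
\frac{\tau'''}{\tau}=-x^3+3xx'-x'',\qquad
\frac{\tau''''}{\tau}=x^4-6x^2x'+3(x')^2+4xx''-x''',
\]
and hence
\[
\frac{\tau\tau''''-4\tau'\tau'''+3(\tau'')^2}{\tau^2}=6(x')^2-x''',\qquad
\frac{\tau'\tau'''-(\tau'')^2}{\tau^2}=xx''-(x')^2-x^2x'.
\]
Adding $a$ times the second identity to the first, we see that $x$ solves (\ref{eq:chazy}) if and only if
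\[R(\tau):=\tau\tau''''-4\tau'\tau'''+3(\tau'')^2+a\bigl(\tau'\tau'''-(\tau'')^2\bigr)\]
vanishes. Expand $R(\tau)$ for a sum of exponentials. The products of a term with itself cancel. An unordered pair of terms $c\,\ee^{\lambda t}$, $\tilde c\,\ee^{\mu t}$ contributes $\sigma(\lambda,\mu)\,c\,\tilde c\,\ee^{(\lambda+\mu)t}$, where, by~(\ref{eq:trace}),
\[
\sigma(\lambda,\mu)=(\lambda-\mu)^4+a\lambda\mu(\lambda-\mu)^2=(\lambda-\mu)^2(\lambda-\zeta\mu)(\lambda-\zeta^{-1}\mu).
\]
Thus, \emph{adjacent vertices of the polygon of $n$-th roots of unity contribute nothing}. Opposite vertices have $\sigma(\lambda,-\lambda)=4(4-a)\lambda^4$.

For $n=3$, any two vertices are adjacent, so $R(\tau_p)=0$.

For $n=4$, the two diagonals remain, and $R(\tau_p)=8(c_0c_2+c_1c_3)=0$.

For $n=6$, there remain the radii $\{0,\zeta^k\}$, the short diagonals $\{\zeta^{k-1},\zeta^{k+1}\}$ and the long diagonals $\{\zeta^k,-\zeta^k\}$. The sums of these pairs are $\zeta^k$, $\zeta^k$ and $0$, and the values of $\sigma$ on them are $\zeta^{4k}$, $6\zeta^{4k}$ and $12\zeta^{4k}$. Therefore
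\[
R(\tau_p)=6\sum_{k=0}^5\zeta^{4k}(c_{k-1}c_{k+1}-c_k)\,\ee^{\zeta^kt}+12\sum_{k=0}^2\zeta^{4k}c_kc_{k+3}.
\]
This is zero, because $c_{k-1}c_{k+1}=c_k$, $c_kc_{k+3}=1$ and $1+\zeta^4+\zeta^8=0$.
\end{proof}

The sums turn $T$ into a rotation of time, and the flow along the leaves into a translation of time.

\begin{proposition}\label{prop:sums}
Let $\beta=\omega^2-1$, $-\ii-1$ or $1$, according as $n=3$, $4$ or $6$. For $p,q\in U$ and $s\in\CC$:
\begin{enumerate}
\item[(a)] $\tau_q\sim\tau_p$ only if $q=p$;
\item[(b)] $\tau_{T(p)}(t)\sim\tau_p(\zeta^{-1}t)$;
\item[(c)] $\tau_{\varphi_{\beta s}(p)}(t)\sim\tau_p(t+s)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) One coefficient of $\tau_p$ is a non-zero constant, and two others are non-zero constant multiples of $X$ and~$Y$.

(b) For every $k$ we have $c_k(T(p))=m\,c_{k+1}(p)$, with $m=1/Y$, $1/(\ii X)$ and $1$ for $n=3$, $4$ and $6$, respectively.

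(c) Replacing $t$ by $t+s$ multiplies $c_k$ by $\ee^{\zeta^ks}$. The pair $(\beta,\kappa\beta)$ equals $(\zeta^2-1,\zeta-1)$ for $n=3$, and $(\zeta-1,\zeta^3-1)$, with sum $\zeta^2-1$, for $n=4$. In these two cases $\varphi_{\beta s}$ multiplies $c_k$ by $\ee^{-s}\ee^{\zeta^ks}$. For $n=6$ the pair is $(1,\zeta)$ and, as $\zeta^2=\zeta-1$ and $\zeta^3=-1$, $\varphi_{\beta s}$ multiplies $c_k$ by~$\ee^{\zeta^ks}$.
\end{proof}

\subsection{The birational equivalence}\label{sec:equiv}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Each $\tau_p^{(j)}(0)$ is a non-zero Laurent polynomial in $X$ and~$Y$. The condition $\tau_p(0)\tau_p'(0)\neq0$ thus defines a dense affine open subset $U_0\subset U$, which is $T$-invariant by Proposition~\ref{prop:sums}(b). On it we have the morphism
\[\Psi:U_0\to\PP(1,2,3),\qquad \Psi(p)=[x_p(0):x_p'(0):x_p''(0)].\]

We claim that \emph{the non-empty fibers of $\Psi$ are the orbits of $T$}. The equality $\Psi(q)=\Psi(p)$ means that, for some $\lambda\in\CC^*$, the functions $x_q(t)$ and $\lambda x_p(\lambda t)$ agree to second order at $t=0$. By Proposition~\ref{prop:solution}, both solve the third-order equation (\ref{eq:chazy}), so this happens if and only if they coincide, that is, if and only if
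\begin{equation}\label{eq:fiber}
\tau_q(t)\sim\tau_p(\lambda t).
\end{equation}
The non-zero exponents on the left are the $n$-th roots of unity, and $\lambda$ is an exponent on the right. Hence (\ref{eq:fiber}) forces $\lambda=\zeta^{-j}$ for some~$j$. For this value of $\lambda$, by (b) and (a), relation (\ref{eq:fiber}) holds if and only if $q=T^j(p)$. This proves the claim.

Consequently, $\Psi$ induces an injective morphism $U_0/T\to\PP(1,2,3)$, which is birational by Section~\ref{sec:facts}. By (c), for $p\in U_0$ and small $s$,
\[\Psi(\varphi_{\beta s}(p))=[x_p(s):x_p'(s):x_p''(s)].\]
Thus $\Psi$ sends leaves of $\mathcal E_n$ into leaves of $\mathcal G_n$, and the induced birational map carries $\mathcal F_n$ to~$\mathcal G_n$.
\end{proof}

\subsection{The plane models}\label{sec:plane}

\begin{proof}[Proof of Theorem~\ref{thm:plane}]
Following \cite{GM}, we identify $\PP(1,2,3)$ birationally with $\PP^2$ by $[1:y:z]\mapsto(1:y:z)$. Differentiate $x'/x^2$ and $x''/x^3$ along a solution of (\ref{eq:chazy}), and divide by~$x$. This shows that, in the chart $[1:y:z]$, $\mathcal G_n$ is generated by
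\[V=(z-2y^2)\del y+\bigl((6-a)y^2-3yz-ay+az\bigr)\del z.\]
The form (\ref{eq:plane}) vanishes on the Euler vector field, and its restriction to $x=1$ vanishes on~$V$. Its coefficients are cubics without a common factor, since $x$ does not divide the first and the irreducible quadric $2y^2-xz$ does not divide the second. It therefore defines a foliation of degree two, which is a model for $\mathcal F_n$ by Theorem~\ref{thm:main}.

\emph{The cubic $\Gamma_n$.} Its equation has degree one in $x$, with coprime coefficients, so it is irreducible. It has a node at $(1:0:0)$, since $a^2\neq4a$. To relate it to the link, consider the component $X=0$ of the complement of~$U$. Multiplying $\tau_p$ by a function of $p$ does not change~$x_p$. At $X=0$, the sum $\tau_p$ (or $X\tau_p$, if $n=6$) reduces to two terms, whose exponents $\lambda$ and $\mu$ are adjacent vertices of the polygon. By (\ref{eq:trace}), $(\lambda+\mu)^2=(4-a)\lambda\mu$. Such a sum satisfies $\tau''-(\lambda+\mu)\tau'+\lambda\mu\tau=0$. At a general point of $X=0$, the triple $(x,y,z)=(x_p,x_p',x_p'')(0)$ is thus defined, and satisfies
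\[y=x^2+(\lambda+\mu)x+\lambda\mu,\qquad z=(2x+\lambda+\mu)y.\]
Eliminating $\lambda+\mu$ and $\lambda\mu$ gives $(z-2xy)^2=(4-a)(y^3+x^2y^2-xyz)$, which in the chart $x=1$ is the equation of~$\Gamma_n$. Moreover, $x$ is a non-constant function of $Y$, and hence so is $y/x^2$. The strict transform of the link is therefore $\Gamma_n$, which is invariant because the link is.

\emph{The other curves.} The line $x=0$ is invariant, because $x$ divides the coefficients of $\dd y$ and $\dd z$ in~(\ref{eq:plane}). It meets $\Gamma_n$ only at the smooth point $(0:0:1)$, so it is inflectional. For $b_n=B_n(1,y,z)$ we have $V(b_n)=-ny\,b_n$, so that $B_n=0$ is invariant. Indeed,
\[V(b_3)=-3y+9y^2-3yz,\qquad V(b_4)=-4y+16y^2-8yz+4y^3.\]
For $n=6$, put $w=z-y-1$. Then
\[b_6=4(y-1)^2(2y+1)-3w^2,\qquad V(y)=w-(y-1)(2y+1),\qquad V(w)=4y(y-1)-3yw,\]
and $V(b_6)=24y(y-1)V(y)-6wV(w)=-6y\,b_6$. This expression for $b_6$ also shows that $B_6=0$ is a nodal cubic. The conic $B_4=0$, that is, $x(x-4y+2z)=y^2$, is smooth. On the line $B_3=0$, the equation of $\Gamma_3$ becomes $(2y-z)^3=0$, so this line is inflectional at $(1:1:2)$.

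\emph{Uniqueness.} The argument is the one in \cite{GM}. If two distinct foliations are given by quadratic homogeneous vector fields on $\CC^3$, the determinant of these fields and the Euler field is a non-zero quintic, which vanishes on every common invariant curve. Both configurations in the statement have degree six.
\end{proof}

\section{The groups of birational automorphisms}\label{sec:aut}

Let $K=\CC(X,Y)$, and let $K_0=\CC(M_n)$ be the fixed field of~$T$. We identify rational forms on $M_n$ with their pull-backs to~$U$. Since $\kappa$ is not real, the monomials $X^jY^k$ restrict to an orbit of $\varphi_s$ as exponentials with distinct exponents $j+\kappa k$. Hence the orbits are Zariski-dense, and every rational first integral of $\mathcal E_n$ is constant.

\begin{proposition}\label{prop:lift}
Every birational automorphism $g$ of $\mathcal F_n$ lifts to a birational map $G$ of $U$ that commutes with $T$ and satisfies $G^*\eta=\gamma\eta$ for some $\gamma\in\CC^*$.
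\end{proposition}

\begin{proof}
Let $\theta$ be a rational $1$-form on $M_n$ defining $\mathcal F_n$. Write $g^*\theta=u\theta$ and $\eta=h\theta$, with $u\in K_0$ and $h\in K$. Then $T^*h=\zeta^{-1}h$. It follows that $f=h^n$ belongs to $K_0$, that $h$ has degree $n$ over $K_0$, and that $K=K_0(h)$. The closedness of $\eta$ gives the first of the identities
\[n\,\dd\theta=-\frac{\dd f}{f}\wedge\theta,\qquad n\,\dd\theta=-\frac{\dd(u^ng^*f)}{u^ng^*f}\wedge\theta,\]
and the second follows from it by applying~$g^*$. Thus $u^ng^*f/f$ is a first integral, and hence a non-zero constant, say~$\gamma^n$. Since $g^*f=(\gamma h/u)^n$, the automorphism $g^*$ of $K_0$ extends to an automorphism $G^*$ of $K$ with $G^*h=\gamma h/u$. It commutes with $T^*$, as it does so on $K_0$ and on $h$, and $G^*\eta=(\gamma h/u)u\theta=\gamma\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:aut}]
Let $G=(G_1,G_2)$ be a lift given by Proposition~\ref{prop:lift}, so that
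\[\frac{\dd G_2}{G_2}-\kappa\frac{\dd G_1}{G_1}=\gamma\eta.\]
Taking residues along an irreducible curve $D\subset U$ gives $\operatorname{ord}_DG_2-\kappa\operatorname{ord}_DG_1=0$. As $\kappa$ is not real, both orders vanish. Thus $G_1$ and $G_2$ are units of $\CC[X^{\pm1},Y^{\pm1}]$:
\[G=(\alpha_1X^jY^k,\;\alpha_2X^lY^m),\qquad \alpha=(\alpha_1,\alpha_2)\in U.\]
The same applies to $G^{-1}$, so $G$ is an automorphism of the variety~$U$. Multiplication by $\gamma$ then maps the lattice of periods of $\eta$, which is $2\pi\ii\,\ZZ[\kappa]$, onto itself. Hence $\gamma$ is a unit of the ring $\ZZ[\kappa]$ of Eisenstein or Gaussian integers. It is a power of $\zeta$ if $n=4$ or $6$, and a power of $\zeta$ up to sign if $n=3$.

Now $T^*\eta=\zeta^{-1}\eta$, $Q^*\eta=-\eta$, and $Q$ commutes with~$T$. After composing $G$ with a power of $T$ and, if $n=3$, possibly with $Q$, we may suppose that $\gamma=1$. This means that $l-\kappa j=-\kappa$ and $m-\kappa k=1$, so $G$ is the translation $p\mapsto\alpha p$. It commutes with the group automorphism $T$ if and only if $T(\alpha)=\alpha$. The fixed points of $T$ in $U$ are
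\[
(1,1),\ (\omega,\omega^2),\ (\omega^2,\omega)\quad(n=3);\qquad (1,1),\ (-1,-1)\quad(n=4);\qquad (1,1)\quad(n=6).
\]

Let $A$ be the group generated by the translations by these points and, if $n=3$, by~$Q$. We have shown that every birational automorphism of $\mathcal F_n$ is induced by an element of~$A$. Conversely, the elements of $A$ preserve $\mathcal E_n$ and commute with $T$, so they induce birational automorphisms of~$\mathcal F_n$. They do so faithfully, because $A$ contains no non-trivial power of~$T$. Since $Q$ conjugates each translation to its inverse, $A\cong S_3$ for $n=3$. For $n=4$ it has order two, and for $n=6$ it is trivial.
\end{proof}

\begin{remark}
The translations act on the exponential sums by differentiation. For $n=3$ we have $\tau_{(\omega^2X,\omega Y)}=\tau'_{(X,Y)}$, and for $n=4$ we have $\tau_{(-X,-Y)}=\tau''_{(X,Y)}$. The corresponding solutions are
\[-\frac{\tau''}{\tau'}=\frac{x^2-x'}{x}\qquad\text{and}\qquad-\frac{\tau'''}{\tau''}=\frac{x^3-3xx'+x''}{x^2-x'}.\]
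These are the order-three symmetry of Chazy IV and the involution of Chazy V found in \cite[Theorems 6 and~7]{GM}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BrMinimal} M.~Brunella, Minimal models of foliated algebraic surfaces, \emph{Bull. Soc. Math. France} \textbf{127} (1999), 289--305.

\bibitem{BGF} M.~Brunella, \emph{Birational geometry of foliations}, IMPA Monographs~1, Springer, 2015.

\bibitem{CF} S.~Cantat and C.~Favre, Sym\'etries birationnelles des surfaces feuillet\'ees, \emph{J. Reine Angew. Math.} \textbf{561} (2003), 199--235.

\bibitem{Chazy} J.~Chazy, Sur les \'equations diff\'erentielles du troisi\`eme ordre et d'ordre sup\'erieur dont l'int\'egrale g\'en\'erale a ses points critiques fixes, \emph{Acta Math.} \textbf{34} (1911), 317--385.

\bibitem{Cosgrove} C.~M.~Cosgrove, Chazy classes IX--XI of third-order differential equations, \emph{Stud. Appl. Math.} \textbf{104} (2000), 171--228.

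\bibitem{FP} C.~Favre and J.~V.~Pereira, Foliations invariant by rational maps, \emph{Math. Z.} \textbf{268} (2011), 753--770.

\bibitem{Guillot} A.~Guillot, The geometry of Chazy's homogeneous third-order differential equations, \emph{Funkcial. Ekvac.} \textbf{55} (2012), 67--87; arXiv:1011.6090.

\bibitem{GM} A.~Guillot and L.~G.~Mendes, Birational geometry of special quotient foliations and Chazy's equations, \emph{Bull. Sci. Math.} \textbf{209} (2026), art. no. 103792; arXiv:2503.14787.

\bibitem{GMMP} A.~Guillot, L.~G.~Mendes, W.~Mendson and L.~Puchuri, Explicit integration, birational models and symmetries of Lins Neto's exceptional families of foliations, arXiv:2608.21954.

\bibitem{Hirota} R.~Hirota, \emph{The direct method in soliton theory}, Cambridge University Press, 2004.

\bibitem{LPRT} F.~Lo Bianco, J.~V.~Pereira, E.~Rousseau and F.~Touzet, Rational endomorphisms of codimension one holomorphic foliations, arXiv:2007.12541.

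\bibitem{Pereira} J.~V.~Pereira, On the height of foliated surfaces with vanishing Kodaira dimension, \emph{Publ. Mat.} \textbf{49} (2005), 363--373.

\bibitem{Santos} E.~A.~Santos, Positive rational nodal leaves on surfaces, arXiv:1606.07568.

\end{thebibliography}
\end{document}
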